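\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipd}[2]{\langle#1,#2\rangle}

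\title{A dichotomy for zero modes of magnetic fields parallel to a conformal Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the magnetic fields on $\R^3$ which are parallel to a conformal Killing field, we determine exactly those which produce zero modes of the Weyl-Dirac operator under scaling. If the conformal Killing field vanishes somewhere on $\R^3\cup\{\infty\}$, no scaling has a zero mode. Otherwise every non-trivial such magnetic field has zero modes at infinitely many scalings. We find the leading order asymptotics for their number when the helicity is non-zero, and a lower bound of optimal order when it is zero.
\end{abstract}

\section{Introduction}

Let $A$ be a smooth magnetic potential on $\R^3$ with field $B=\Curl A$. The associated Weyl-Dirac operator is
\[
\D_A=\sigma.(-\ri\nabla-A),
\]
where $\sigma$ is the vector of Pauli matrices. A \emph{zero mode} is a non-zero $\psi\in L^2(\R^3,\C^2)$ with $\D_A\psi=0$. By gauge invariance $\dim\Ker\D_A$ depends only on $B$. To follow what happens as the field is scaled we set
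\[
\cN_A(T)=\sum_{0\le t\le T}\dim\Ker\D_{tA}.
\]

Zero modes first arose in the stability of matter (\cite{FLL}, \cite{LY}). They are non-generic (\cite{BE}), and sharp lower bounds are known for the size of a potential or field which produces one (\cite{FL}, \cite{WZ}). Less is known about strong fields. One has $\cN_A(T)=O(T^3)$ for $A\in L^3$ (\cite{ET}). For fields along the fibres of the Hopf fibration, introduced in \cite{ES}, the asymptotics of $\cN_A$ were found in \cite{E2} under the assumption of non-zero flux. In the opposite direction, Elton \cite[Theorem 1.1]{E3} proved that there are no zero modes if $B$ is parallel to a non-trivial conformal Killing field $X$ with
\begin{equation}\label{eq:simple}
X.\Curl X=0.
\end{equation}
A version for bounded measurable potentials, with $X$ generating a rotation, was recently given in \cite[Theorem 1.3]{M}.

Here we treat all conformal Killing fields. These are the fields
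\begin{equation}\label{eq:ckf}
X=\ba+b_0\bx+\bb\times\bx+(\bc.\bx)\bx-\tfrac12\abs{\bx}^2\bc
\end{equation}
with $b_0\in\R$ and $\ba,\bb,\bc\in\R^3$ (\cite[Proposition 4.1]{E3}). Each extends smoothly to $\S^3=\R^3\cup\{\infty\}$, and the extension vanishes at $\infty$ iff $\bc=0$.

\begin{thm}\label{thm:main}
Let $X$ be a non-trivial conformal Killing field, and let $A$ be a smooth potential on $\R^3$ whose field $B\not\equiv0$ is everywhere parallel to $X$.
\begin{enumerate}
\item[\textup{(i)}] If $X$ has a zero on $\S^3$ then $\Ker\D_{tA}=\{0\}$ for all $t\in\R$.
\item[\textup{(ii)}] If $X$ has no zero on $\S^3$ then $\D_{tA}$ has a zero mode for an unbounded set of $t>0$. More precisely,
\begin{equation}\label{eq:linear}
\liminf_{T\to\infty}\frac{\cN_A(T)}{T}\ge\frac1{32\pi^2}\int_{\R^3}\abs{B}\,\frac{\abs{X.\Curl X}}{\abs{X}^2}\,\rd^3\bx>0.
\end{equation}
\end{enumerate}
Case \textup{(ii)} occurs iff $\abs{\ba\times\bc+b_0\bb}^2<2(\ba.\bb)(\bb.\bc)$.
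\end{thm}

\begin{rem}
Any field satisfying \eqref{eq:simple} falls under (i), so the theorem of \cite{E3} is included. By (ii) the hypothesis of (i) cannot be weakened, even for a single non-trivial $B$. The new zero mode free fields are the helical ones, for which $X=(-\tau x_2,\tau x_1,1)$ with $\tau\ne0$. An example is given by $A=F\,(-x_2,x_1,-\tau(x_1^2+x_2^2))$, where $F$ is any smooth function with $X.\nabla F=0$. No growth condition is imposed. The kernel could thus a priori be infinite dimensional, and symmetry alone does not force it to vanish.
\end{rem}

In case (ii) a M\"obius transformation turns $X$ into the generator of a double rotation
\begin{equation}\label{eq:double}
(z_1,z_2)\longmapsto(e^{\ri\alpha s}z_1,e^{\ri\beta s}z_2),\qquad0<\alpha\le\beta,
\end{equation}
of $\S^3\subset\C^2$. The Hopf fibration is the case $\alpha=\beta$. When $\alpha/\beta$ is irrational almost no field line is closed.

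\begin{thm}\label{thm:asymp}
In case \textup{(ii)} write $B=fX$. Then $f\in L^1(\R^3)$ and, if $\int f\ne0$,
\[
\cN_A(T)=\frac{\alpha\beta}{32\pi^4}\,\Bigl\lvert\int_{\R^3}f\,\rd^3\bx\Bigr\rvert\int_{\R^3}\abs f\,\rd^3\bx\;T^2+o(T^2)\quad\text{as $T\to\infty$.}
\]
\end{thm}

\begin{rem}
For $\alpha=\beta$ this is \cite[Theorem 1.1]{E2}. In a gauge invariant under the flow of $X$ the coefficient of $T^2$ equals $(8\pi^2)^{-1}\int\abs{A.B}$, and $\int f\neq0$ iff the helicity $\int A.B$ is non-zero. For non-zero helicity the existence of zero modes also follows from Taubes' spectral flow asymptotics (\cite{Ta}), which involve $\int A.B$ instead of $\int\abs{A.B}$. The main content of Theorem \ref{thm:main}(ii) is therefore the case of zero helicity. Lower order terms in the spectral flow have been studied for contact forms (\cite{Ts}, \cite{Sa}), but these never have zero helicity.
\end{rem}

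\begin{rem}
The order $T$ in \eqref{eq:linear} is optimal, since Example \ref{ex:sharp} has $\cN_A(T)=T+o(T)$. We do not determine the growth rate of $\cN_A$ for a general field with $\int f=0$.
\end{rem}

The compactly supported zero mode free potentials of \cite{E3} satisfy $A.B\equiv0$. This property does not by itself exclude zero modes.

\begin{cor}\label{cor:compact}
There exist $A\in C_0^\infty$ with $A.\Curl A\equiv0$ such that $\D_{tA}$ has a zero mode for an unbounded set of $t$.
\end{cor}

Section \ref{sec:ckf} collects the conformal geometry we need. Non-existence comes from a virial identity for Euclidean Killing fields, given in Section \ref{sec:killing}. For a double rotation we split the Dirac operator into longitudinal and transverse parts in Section \ref{sec:symm}. The small eigenvalues of the transverse part are counted in Section \ref{sec:azm} and converted into zero modes in Section \ref{sec:count}. The proofs are completed in Section \ref{sec:proofs}.

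\subsubsection*{Notation}

We regard $A$ as a $1$-form when convenient; $B$ is then parallel to $X$ iff $\iota_X\rd A=0$. The flow of $X$ on $\S^3$ is $\phi_s$, and \emph{invariant} means invariant under this flow. We write $r_\pm=\max\{\pm r,0\}$, and $\mathbf 1_I$ for the indicator function of $I$. The letter $C$ denotes positive constants which may change from line to line.

\section{Conformal Killing fields}\label{sec:ckf}

We first pass from $\R^3$ to $\S^3$; compare \cite[Theorem 8.7]{ES}.

\begin{lem}\label{lem:sphere}
Suppose $\iota_X\rd A=0$ and $X(\infty)\ne0$. After a gauge transformation $A$ extends to a smooth $1$-form on $\S^3$. If $D_t$ is the Dirac operator with potential $tA$ for any metric on $\S^3$ in the standard conformal class, then $\dim\Ker\D_{tA}=\dim\Ker D_t$.
\end{lem}

\begin{proof}
By Cartan's formula $\rd A$ is invariant under the local flow of $X$ on $\R^3$. For small $s\ne0$ the form $\phi_s^*\rd A$ is smooth near $\infty$. There it agrees with $\rd A$ off an arc of the orbit of $\infty$, and hence off $\infty$ by continuity. Thus $\rd A$ extends to a smooth closed form on $\S^3$. This form is exact, which gives the first claim.

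Write the metric as $\Omega^2\rd\bx^2$, so that $\Omega$ is comparable to $(1+\abs\bx^2)^{-1}$. Conformal covariance gives $D_t=\Omega^{-2}\D_{tA}\Omega$ on $\R^3$. If $\varphi\in\Ker D_t$ then $\Omega\varphi\in L^2(\R^3)$. Conversely, a zero mode $\psi$ gives $\varphi=\Omega^{-1}\psi\in L^2(\S^3)$ with $D_t\varphi=0$ away from $\infty$. A cut-off at distance $\epsilon$ from $\infty$ has gradient of $L^2$ norm $O(\epsilon^{1/2})$. Hence $\varphi$ is a weak solution on $\S^3$, and so a smooth one.
\end{proof}

Now suppose $X$ has no zero on $\S^3$. Its flow extends by M\"obius transformations to the closed unit ball of $\R^4$. By Brouwer's theorem the fixed point sets of $\phi_{2^{-n}}$ form a decreasing sequence of non-empty compact sets, so the flow has a fixed point. This point is interior, and moving it to the origin puts the flow into $SO(4)$. A further orthogonal change of coordinates gives \eqref{eq:double}.

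The round length of $X$ is then $\omega=(\alpha^2\abs{z_1}^2+\beta^2\abs{z_2}^2)^{1/2}$. Let $g$ be $\omega^{-2}$ times the round metric; on $\R^3$ this is $\abs X^{-2}\rd\bx^2$. For $g$ the field $X$ is a unit Killing field, so its orbits are geodesics. Its dual $1$-form is
\[
\theta=\omega^{-2}\bigl(\alpha\abs{z_1}^2\rd\vartheta_1+\beta\abs{z_2}^2\rd\vartheta_2\bigr),\qquad\vartheta_j=\arg z_j.
\]
We have $\iota_X\rd\theta=0$, while $\theta\wedge\rd\theta$ is $2\alpha\beta\omega^{-4}$ times a round volume form. Reversing the orientation only changes the sign of the Dirac operator. We may therefore choose the volume form $\vol$ of $g$ so that
\begin{equation}\label{eq:h}
\rd\theta=4h\,\iota_X\vol,\qquad h=\frac{\alpha\beta}{2\omega}\in\Bigl[\frac\alpha2,\frac\beta2\Bigr].
\end{equation}
Integrals without a stated domain will be over $\S^3$ with respect to $\vol$. We find
\begin{equation}\label{eq:inth}
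\int4h=4\pi^2\alpha\beta\int_0^1\frac{\rd u}{(\alpha^2(1-u)+\beta^2u)^2}=\frac{4\pi^2}{\alpha\beta}.
\end{equation}
In Euclidean terms $\theta=\abs X^{-2}X.\rd\bx$, so
\begin{equation}\label{eq:hR3}
4h=\abs{X.\Curl X}/\abs X.
\end{equation}

\begin{lem}\label{lem:crit}
The field \eqref{eq:ckf} has no zero on $\S^3$ iff $\abs{\ba\times\bc+b_0\bb}^2<2(\ba.\bb)(\bb.\bc)$.
\end{lem}

\begin{proof}
As in \cite[Section 4]{E3}, direct calculation gives
\[
X.\Curl X=2\ba.\bb+2(\ba\times\bc+b_0\bb).\bx+(\bb.\bc)\abs\bx^2.
\]
The inequality says that this polynomial has degree $2$ and no zero. If so then $\bc\neq0$ and $X$ has no zero on $\R^3$. Conversely, if $X$ has no zero on $\S^3$ then \eqref{eq:h} and \eqref{eq:hR3} show that $\abs{X.\Curl X}$ is comparable to $1+\abs\bx^2$.
\end{proof}

\section{Euclidean Killing fields}\label{sec:killing}

The operator $Q$ below, and its antiperiodicity on circular orbits, come from \cite{E3}. The new ingredient is \eqref{eq:virial}, which holds without \eqref{eq:simple}.

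\begin{prop}\label{prop:killing}
Suppose $X=\ba+\bb\times\bx\not\equiv0$ and $\iota_X\rd A=0$. Then $\D_A$ has no zero mode.
\end{prop}

\begin{proof}
Set $\chi_s=\int_0^s(A.X)\circ\phi_r\,\rd r$, so that $\phi_s^*A-A=\rd\chi_s$ by Cartan's formula. Define a unitary group by
\[
U_s\psi=e^{-\ri\chi_s}e^{\ri s\sigma.\bb/2}\,\psi\circ\phi_s.
\]
By Euclidean and gauge covariance $U_s$ commutes with $\D_A$, so it preserves $\mathcal K=\Ker\D_A$. Elements of $\mathcal K$ are smooth and satisfy $\partial_sU_s\psi=\ri QU_s\psi$, where
\[
Q=X.(-\ri\nabla-A)+\tfrac12\sigma.\bb.
\]
Since $X$ is divergence free and $\Curl X=2\bb$, we have $\{\D_A,\sigma.X\}=2Q+\sigma.\bb$. The extra term is a commutator, $\sigma.\bb=\ri[\D_A,\bb.\bx]$. Hence
\begin{equation}\label{eq:virial}
2Q\psi=\D_A(W\psi)\quad\text{for $\psi\in\mathcal K$, where }W=\sigma.X-\ri\,\bb.\bx.
\end{equation}

Choose $\eta\in C_0^\infty(\R^3)$ equal to $1$ on the unit ball and set $\eta_R(\bx)=\eta(\bx/R)$. For $R\ge1$ we have $\abs{\nabla\eta_R}\abs W\le C$. If $\varphi,\psi\in\mathcal K$ then \eqref{eq:virial} gives
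\[
\abs{\ipd{\eta_R\varphi}{U_s\psi-\psi}}=\frac12\Bigl\lvert\int_0^s\ipd{(\sigma.\nabla\eta_R)\varphi}{WU_r\psi}\,\rd r\Bigr\rvert\le C\abs s\,\norm{\varphi}_{L^2(\abs\bx\ge R)}\norm\psi.
\]
Letting $R\to\infty$ shows that $U_s\psi-\psi\in\mathcal K$ is orthogonal to $\mathcal K$. Thus $U_s\psi=\psi$ for all $s$.

By moving the origin we can arrange that $\ba\times\bb=0$. If $\ba\ne0$ the flow permutes the slabs $\{n\le\ba.\bx<n+1\}$ transitively. They all carry the same $L^2$ mass of $\psi$, so $\psi=0$. If $\ba=0$ then $\phi_\ell$ is the identity for $\ell=2\pi/\abs\bb$. Hence $\rd\chi_\ell=0$, while $\chi_\ell=O(\abs X)$ near the origin, so $\chi_\ell=0$. Therefore $U_\ell=e^{\ri\ell\sigma.\bb/2}=-I$ and again $\psi=0$.
\end{proof}

\begin{rem}
The same proof applies if $A$ is only locally bounded and $\iota_X\rd A=0$ distributionally. Zero modes then lie in $H^1_{\mathrm{loc}}$ and $\chi_s$ is locally Lipschitz. In this form the result includes \cite[Theorem 1.3(a)]{M}.
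\end{rem}

\section{Symmetries}\label{sec:symm}

In Sections \ref{sec:symm}--\ref{sec:count} the field $X$ generates \eqref{eq:double}, the metric is $g$, and $A$ is a smooth $1$-form on $\S^3$ with $\iota_X\rd A=0$. If $\alpha/\beta$ is rational we rescale $X$ so that $\alpha$ and $\beta$ are coprime integers, and call this the \emph{periodic} case. Otherwise we are in the \emph{aperiodic} case.

Averaging over the closure of the flow in $SO(4)$ makes $A$ invariant without changing $\rd A$. Then $c=A(X)$ is constant by Cartan's formula, and $\rd A=b\,\iota_X\vol$ with $b$ invariant. Since $\int\theta\wedge\rd A=\int A\wedge\rd\theta$, \eqref{eq:h} and \eqref{eq:inth} give
\begin{equation}\label{eq:c}
c=\frac{\alpha\beta}{4\pi^2}\int b.
\end{equation}

Let $\nabla$ be the spin connection and $\sigma(\cdot)$ Clifford multiplication, represented by the Pauli matrices in an oriented orthonormal frame $\{e_j\}$. Then $D_t=\sum_j\sigma(e_j)(-\ri\nabla_{e_j}-tA(e_j))$. Set
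\begin{gather*}
S=\sigma(X),\qquad\Pi_\pm=\tfrac12(I\pm S),\qquad L_t=\tfrac12(D_t-SD_tS),\\
Q=-\ri\nabla_X+hS,\qquad Q_t=Q-ct.
\end{gather*}
By \eqref{eq:h} the curl of $X$ with respect to $g$ is $4hX$. Thus $\ri Q$ is the spinorial Lie derivative along $X$, and $e^{\ri\tau Q}$ is the natural action of the isometry $\phi_\tau$ on spinors. In particular $Q$ commutes with $D_t$, $S$, $L_t$ and invariant functions. Clearly $L_t$ anticommutes with $S$.

The following splitting is of the type used in \cite{AB}, \cite{ES} and \cite{E3}.

\begin{prop}\label{prop:split}
\textup{(i)} $D_t=L_t+SQ_t+h$.

\textup{(ii)} If $\chi$ is a smooth invariant function then $[L_t,\chi]=-\ri\sigma(\rd\chi)$, and this anticommutes with $S$.

\textup{(iii)} The operator $H_t=(D_t-h)^2$ satisfies
\[
H_t=L_t^2+Q_t^2=(\nabla^t)^*\nabla^t-tbS+v,
\]
where $\nabla^t_Y=\nabla_Y-\ri tA(Y)-\ri h\sigma(Y)$ is a unitary connection and $v$ is a smooth function independent of $t$.
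\end{prop}

\begin{proof}
We have $\{D_t,S\}=2(-\ri\nabla_X-ct)+4hS=2Q_t+2hS$, while $D_t-L_t=\frac12S\{D_t,S\}$. This gives (i). Then (ii) follows since $\rd\chi(X)=0$. The first identity in (iii) also follows from (i). For the second, subtract
\[
(\nabla^t)^*\nabla^t=(\nabla-\ri tA)^*(\nabla-\ri tA)-\{D_t,h\}+3h^2
\]
from $H_t=D_t^2-\{D_t,h\}+h^2$ and use the Lichnerowicz formula. This gives $v=\frac14\mathrm{scal}-2h^2$.
\end{proof}

As $H_t$ is elliptic there is an orthonormal basis of smooth spinors $\xi_j$, depending on $t$, with
\[
Q_t\xi_j=\kappa_j\xi_j,\qquad L_t\xi_j=\lambda_j\xi_j.
\]
The eigenspaces $\Hs_k=\Ker(Q-k)$ reduce $D_t$, $L_t$ and $S$. On $\Hs_k$ both $D_t$ and $L_t$ are bounded perturbations of $D_0$, so they have compact resolvent.

In the periodic case the loop \eqref{eq:double}, $0\le s\le2\pi$, has class $\alpha+\beta$ in $\pi_1(SO(4))=\Z/2\Z$. The spin structure of the round sphere is $\mathrm{Spin}(4)\to SO(4)$, so $e^{2\pi\ri Q}=(-1)^{\alpha+\beta}$. Thus the spectrum of $Q$ lies in $\Lambda=\Z+\frac12(\alpha+\beta)$. Define measures on $\R$ by
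\[
\mu_t=\frac1{2\pi}\sum_{k\in\Lambda}\delta_{k-ct}\quad\text{(periodic case)},\qquad\mu_t=\frac{\rd\kappa}{2\pi}\quad\text{(aperiodic case)},
\]
and write $\mu_t(F)=\int_\R F\,\rd\mu_t$.

\section{Approximate zero modes}\label{sec:azm}

We need the distribution of those $\xi_j$ for which $\kappa_j$ and $\lambda_j$ stay bounded as $t\to\infty$. For planar domains the corresponding count is given in \cite{E1}. In the aperiodic case there is no quotient surface, so we work on $\S^3$ directly.

We start at the scale $\lambda_j\sim\sqrt t$, using the heat kernel rescaling familiar from \cite{Bi}. Fix $s>0$ and $0\le F\in C_0^\infty(\R)$, and set
\[
w_j=F(\kappa_j)e^{-s(\lambda_j^2+\kappa_j^2)/t},\qquad\varrho_\pm=\sum_jw_j\abs{\Pi_\pm\xi_j}^2,\qquad m_\pm=\frac{b\,e^{\pm sb}}{4\pi\sinh(sb)},
\]
with $m_\pm=1/(4\pi s)$ where $b=0$. Note that
\begin{equation}\label{eq:m}
m_+-m_-=\frac b{2\pi},\qquad0\le m_\pm-\frac{b_\pm}{2\pi}\le\frac1{4\pi s},\qquad\sqrt{m_+m_-}\le\frac1{4\pi s}.
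\end{equation}

\begin{lem}\label{lem:heat}
The functions $t^{-1}\varrho_\pm$ are uniformly bounded for $t\ge1$, and $t^{-1}\varrho_\pm-\mu_t(F)m_\pm\to0$ almost everywhere as $t\to\infty$.
\end{lem}

\begin{proof}
Let $K_t(s;y,x)$ be the kernel of $e^{-sH_t/t}$. The heat kernel of $(\nabla^t)^*\nabla^t+V$, with $V\ge-V_0$, is dominated by that of the scalar operator $-\Delta-V_0$ (\cite{HSU}). So Proposition \ref{prop:split}(iii) gives
\begin{equation}\label{eq:gauss}
\abs{K_t(s;y,x)}\le C(t/s)^{3/2}e^{-t\,d(x,y)^2/(Cs)}
\end{equation}
for $t\ge1$ and $s$ in any bounded subset of $(0,\infty)$.

Fix $x$. Use normal coordinates at $x$ and trivialise the spinors by radial parallel transport for $\nabla^t$, whose curvature is $-\ri t\,\rd A+O(1)$. After the dilation $y=z/\sqrt t$ the coefficients of $t^{-1}H_t$ converge locally smoothly to those of the constant field operator
\[
H^x=\bigl(-\ri\nabla_z-\tfrac12b(x)X(x)\times z\bigr)^2-b(x)S(x).
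\]
By \eqref{eq:gauss} and interior parabolic estimates, the functions $t^{-3/2}K_t(s;z/\sqrt t,x)$ are locally precompact in $C^\infty$ for $s>0$. The pairing of such a function with a test function in $z$ has an $s$-derivative bounded uniformly for large $t$ and small $s$. Every limit is therefore a solution of the heat equation for $H^x$ with initial value $\delta_0I$ and a Gaussian bound. This identifies it as the heat kernel of $H^x$. On the axis $z=\tau X(x)$ Mehler's formula now gives
\begin{equation}\label{eq:mehler}
t^{-3/2}K_t(s;\phi_{\tau/\sqrt t}\,x,x)\longrightarrow\frac{e^{-\tau^2/4s}}{\sqrt{4\pi s}}\,(m_+\Pi_++m_-\Pi_-)(x).
\end{equation}

Write $(e^{\ri\tau Q_t}\psi)(x)=u_\tau(x)\psi(\phi_\tau x)$ with $u_\tau(x)$ unitary. Since $Q_t=-\ri\nabla^t_X+2hS$, the map $u_\tau(x)$ is $I+O(\tau)$ in our trivialisation, uniformly in $t$. With $\widehat F(\tau)=\int_\R F(\kappa)e^{-\ri\tau\kappa}\rd\kappa$ we have
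\begin{equation}\label{eq:fourier}
\varrho_\pm(x)=\frac1{2\pi}\int_\R\widehat F(\tau)\Tr\bigl[\Pi_\pm u_\tau(x)K_t(s;\phi_\tau x,x)\bigr]\,\rd\tau.
\end{equation}
Let $J$ be an interval shorter than the injectivity radius, and let $\tau_0$ minimise $d(\phi_\tau x,x)$ on $J$. As orbits are unit speed geodesics, $d(\phi_\tau x,x)\ge\frac12\abs{\tau-\tau_0}$ on $J$. By \eqref{eq:gauss} the contribution of $J$ to \eqref{eq:fourier} is at most $Ct\sup_J\abs{\widehat F}$. This proves the uniform bound and also controls the tails of \eqref{eq:fourier}.

Suppose $z_1z_2\ne0$ at $x$. Then $\phi_\tau x=x$ only for $\tau=0$ in the aperiodic case, and only for $\tau\in2\pi\Z$ in the periodic case. Compact sets avoiding these values make an exponentially small contribution. By \eqref{eq:gauss}, \eqref{eq:mehler} and dominated convergence, a neighbourhood of $0$ contributes $(2\pi)^{-1}\widehat F(0)m_\pm t+o(t)$. This settles the aperiodic case.

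In the periodic case $u_{2\pi n+\tau}=e^{2\pi\ri n(k-ct)}u_\tau$ for any $k\in\Lambda$. Hence
\[
t^{-1}\varrho_\pm(x)=\frac{m_\pm(x)}{2\pi}\sum_{n\in\Z}\widehat F(2\pi n)e^{2\pi\ri n(k-ct)}+o(1),
\]
and Poisson summation completes the proof.
\end{proof}

The next result passes from the scale $\sqrt t$ to the scale $1$. The key estimate \eqref{eq:align} is related to \cite[Proposition 4.2]{E2}.

\begin{prop}\label{prop:dos}
For $0\le F\in C_0^\infty(\R)$ and any $R>0$,
\[
\frac1t\sum_{\abs{\lambda_j}\le R}F(\kappa_j)\abs{\Pi_\pm\xi_j}^2-\frac{\mu_t(F)}{2\pi}\,b_\pm\longrightarrow0\quad\text{in $L^1(\S^3)$ as $t\to\infty$.}
\]
If $c=0$ this also holds for any bounded piecewise continuous $F\ge0$ with compact support.
\end{prop}

\begin{proof}
Denote the left hand side by $E_\pm$, and note that $\mu_t(F)$ is bounded in $t$. For $\abs{\lambda_j}\le R$ we have $F(\kappa_j)\le(1+C/t)w_j$. Lemma \ref{lem:heat} and \eqref{eq:m}, with $s$ arbitrarily large, then show that the positive part of $E_\pm$ tends to $0$ in $L^1$. It therefore suffices to prove
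\begin{equation}\label{eq:mass}
\liminf_{t\to\infty}\int(E_++E_-)\ge0.
\end{equation}

Let $\chi$ be smooth and invariant with $-1\le\chi\le1$. By Proposition \ref{prop:split}(ii) we have $\{L_t,\chi S\}=-\ri\sigma(\rd\chi)S$, which interchanges the ranges of $\Pi_+$ and $\Pi_-$. Taking the expectation in $\xi_j$ gives
\begin{equation}\label{eq:align}
\abs{\lambda_j}\,\abs{\ipd{\xi_j}{\chi S\xi_j}}\le\norm{\rd\chi}_\infty\int\abs{\Pi_+\xi_j}\,\abs{\Pi_-\xi_j}.
\end{equation}
Apply this to the terms with $\abs{\lambda_j}>R$ and use the Cauchy-Schwarz inequality pointwise. We get
\[
\sum_{\abs{\lambda_j}\le R}F(\kappa_j)\ge\sum_{\abs{\lambda_j}\le R}w_j\ipd{\xi_j}{\chi S\xi_j}\ge\int\chi(\varrho_+-\varrho_-)-\frac{\norm{\rd\chi}_\infty}R\int\sqrt{\varrho_+\varrho_-}.
\]
By Lemma \ref{lem:heat} and \eqref{eq:m} the right hand side is at least
\[
t\,\mu_t(F)\Bigl(\frac1{2\pi}\int\chi b-\frac{C\norm{\rd\chi}_\infty}{Rs}\Bigr)-o(t),
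\]
with $C$ independent of $s$. Take $\chi=\tanh(b/\delta)$. Letting $t\to\infty$, then $s\to\infty$, and finally $\delta\to0$ gives \eqref{eq:mass}.

For the last claim in the aperiodic case, enclose $F$ between non-negative functions in $C_0^\infty$ with nearly equal integrals. In the periodic case only the values of $F$ on $\Lambda$ matter.
\end{proof}

\section{Counting zero modes}\label{sec:count}

Let $D_{k,t}$ be the restriction of $D_t$ to $\Hs_k$, and let $\nu_{k,t}(R)$ be the number of eigenvalues of $L_t$ on $\Hs_k$ in $[-R,R]$. With $\kappa=k-ct$, Proposition \ref{prop:split} and \eqref{eq:h} give
\begin{equation}\label{eq:gap}
\norm{D_{k,t}\psi}\ge(\abs\kappa-\beta/2)\norm\psi.
\end{equation}

When $\pm\kappa\le0$ define a quadratic form on $\Pi_\pm\Hs_k\cap H^1$ by
\[
q^\pm_{k,t}(u)=\norm{(h+\abs\kappa)^{-1/2}L_tu}^2-\ipd u{(h-\abs\kappa)u}.
\]
Since $L_t^2+\kappa^2=H_t$ on $\Hs_k$, this form is closed and semibounded with discrete spectrum. Let $n_k^\pm(t)$ be the number of its negative eigenvalues; then $n_k^\pm(t)=0$ if $\abs\kappa\ge\beta/2$.

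\begin{lem}\label{lem:cross}
If $\pm(k-ct)\le0$ for all $t$ between $t_1$ and $t_2$, then
\[
\sum_t\dim\Ker D_{k,t}\ge n_k^\pm(t_2)-n_k^\pm(t_1),
\]
where $t$ runs between $t_1$ and $t_2$, with $t_2$ excluded.
\end{lem}

\begin{proof}
Write $\psi=u+u'$ with $u=\Pi_\pm\psi$. The equation $D_{k,t}\psi=0$ reads
\[
L_tu+(h+\abs\kappa)u'=0,\qquad L_tu'+(h-\abs\kappa)u=0.
\]
Eliminating $u'$ shows that $\dim\Ker D_{k,t}$ is the nullity of $q^\pm_{k,t}$. The ordered eigenvalues of this form are continuous in $t$. Each one which is non-negative at $t_1$ and negative at $t_2$ must vanish at some $t\neq t_2$ between them.
\end{proof}

First suppose $c\ne0$. Set
\[
t_k=k/c,\qquad\nu_k(R)=\nu_{k,t_k}(R),\qquad N_k=\sum_{t\in\R}\dim\Ker D_{k,t}.
\]
By \eqref{eq:gap} only $t$ with $\abs{t-t_k}\le\beta/(2\abs c)$ contribute to $N_k$. The upper bound below uses singular values, following \cite{ET} and \cite{E2}.

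\begin{lem}\label{lem:Nk}
There are constants $C$ and $R_0$ such that, for all $k$ and all $R\ge R_0$,
\[
\nu_k(\alpha/4)\le N_k\le(1+C/\log R)\,\nu_k(R).
\]
\end{lem}

\begin{proof}
At $t=t_k$ we have $q^\pm_{k,t}(u)\le\frac2\alpha\norm{L_tu}^2-\frac\alpha2\norm u^2$. As $\Pi_\pm$ commutes with $L_t^2$ it follows that $n_k^+(t_k)+n_k^-(t_k)\ge\nu_k(\alpha/4)$. The lower bound follows by applying Lemma \ref{lem:cross} on each side of $t_k$, with $t_2=t_k$.

Choose $t_*$ with $k-ct_*=\beta$. By \eqref{eq:gap} the compact operator $K=D_{k,t_*}^{-1}\sigma(A)$ on $\Hs_k$ has norm at most $2\norm A_\infty/\beta$. Since
\[
D_{k,t}=D_{k,t_*}\bigl(I-(t-t_*)K\bigr),
\]
$K$ has at least $N_k$ eigenvalues of modulus at least $\delta=2\abs c/(3\beta)$. On $\Hs_k$ the operator $D_{t_*}-L_{t_k}=(t_k-t_*)\sigma(A)+h$ has norm at most some $C_1$ independent of $k$. Hence all but $\nu=\nu_k(R)$ singular values of $K$ are at most $\epsilon=\norm A_\infty/(R-C_1)$.

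Weyl's inequality bounds the product of the moduli of the $n$ largest eigenvalues by the product of the $n$ largest singular values. Put $M=\max\{2\norm A_\infty/\beta,\delta\}$. If $N_k>\nu$ we obtain $\delta^{N_k}\le M^\nu\epsilon^{N_k-\nu}$, that is,
\[
(N_k-\nu)\log(\delta/\epsilon)\le\nu\log(M/\delta).
\]
For large $R$ this gives the upper bound.
\end{proof}

\begin{prop}\label{prop:quad}
If $c\ne0$ then $\cN_A(T)=\frac{\abs c}{8\pi^2}\bigl(\int\abs b\bigr)T^2+o(T^2)$.
\end{prop}

\begin{proof}
Fix $R>0$. We have $\norm{L_t-L_{t_k}}\le\abs{t-t_k}\norm A_\infty$. Choose $0\le F\in C_0^\infty(\R)$ with $\int_\R F=\abs c$ and with support so small that $F(k-ct)\ne0$ implies
\[
\abs{t-t_k}\le1\quad\text{and}\quad\nu_{k,t}(R/2)\le\nu_k(R)\le\nu_{k,t}(2R).
\]
Set $Z_R(t)=\sum_kF(k-ct)\nu_{k,t}(R)$, which is locally bounded by the ellipticity of $H_t$. Since $\int_\R F(k-ct)\,\rd t=1$,
\[
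\int_1^{T-1}Z_{R/2}(t)\,\rd t\le\sum_{0\le t_k\le T}\nu_k(R)\le\int_{-1}^{T+1}Z_{2R}(t)\,\rd t.
\]
For every $R$, Proposition \ref{prop:dos} gives $Z_R(t)=\frac t{2\pi}\mu_t(F)\int\abs b+o(t)$. The function $t\mapsto\mu_t(F)$ is periodic or constant, with mean $\abs c/2\pi$. Hence
\[
\sum_{0\le t_k\le T}\nu_k(R)=\frac{\abs c}{8\pi^2}\,T^2\int\abs b+o(T^2).
\]
In the same way the sum over $t_k$ in any bounded interval is finite. Finally, with $C=\beta/(2\abs c)$,
\[
\sum_{C\le t_k\le T-C}N_k\le\cN_A(T)\le\sum_{-C\le t_k\le T+C}N_k.
\]
Apply Lemma \ref{lem:Nk}, then let $T\to\infty$ followed by $R\to\infty$.
\end{proof}

Now suppose $c=0$. Then $Q_t=Q$, and $\mu=\mu_t$ is an even measure independent of $t$.

\begin{prop}\label{prop:lin}
If $c=0$ then
\[
\liminf_{T\to\infty}\frac{\cN_A(T)}T\ge\frac1{4\pi}\int\abs b\;\mu\bigl((-h,h)\bigr)\ge\frac1{8\pi^2}\int\abs b\,h.
\]
\end{prop}

\begin{proof}
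Set $I_+=(-\beta/2,0]$, $I_-=(0,\beta/2)$ and $n^\pm(t)=\sum_{k\in I_\pm}n_k^\pm(t)$. These sums are finite, since $n_k^\pm(t)\le\nu_{k,t}(\beta)$ and $H_t$ is elliptic. Lemma \ref{lem:cross} gives
\begin{equation}\label{eq:Nn}
\cN_A(t)\ge n^+(t)+n^-(t)-C.
\end{equation}
Fix a sign and $\epsilon>0$. Define
\[
P_R=\Pi_\pm\mathbf 1_{I_\pm}(Q)\mathbf 1_{[-R,R]}(L_t),\qquad P=P_\epsilon,\qquad V=(h-\abs Q)\mathbf 1_{I_\pm}(Q).
\]
Here $P_R$ is an orthogonal projection and $V$ is bounded and self-adjoint. Both commute with $Q$ and $S$. For $u\in P\Hs_k$ we have
\[
q^\pm_{k,t}(u)\le(2\epsilon^2/\alpha)\norm u^2-\ipd u{Vu}.
\]
Thus $n^\pm(t)$ is at least the number of eigenvalues of $PVP$ greater than $2\epsilon^2/\alpha$.

We find the distribution of these eigenvalues by a Szeg\H o type argument. Let $R>\epsilon$. By Proposition \ref{prop:dos}, $P$ has rank $O(t)$ and $P_R-P$ has rank $o(t)$. By Proposition \ref{prop:split}(ii) we have $\norm{L_tVP}\le C$, so $\norm{(I-P_R)VP}\le C/R$. As $R$ is arbitrary, the Hilbert-Schmidt norm of $(I-P)VP$ is $o(t^{1/2})$. The identity
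\[
PV^nP-(PVP)^n=\sum_{j=1}^{n-1}PV^j(I-P)VP(PVP)^{n-1-j}
\]
then shows that $\Tr(PVP)^n=\Tr(V^nP)+o(t)$. Expanding $V^n$ binomially and using Proposition \ref{prop:dos} we obtain, for each $n\ge0$,
\[
\frac1t\Tr(PVP)^n\longrightarrow\frac1{2\pi}\int b_\pm\int_{I_\pm}(h-\abs\kappa)^n\,\rd\mu(\kappa),
\]
where the trace is taken on the range of $P$.

The eigenvalue counting measures of $PVP$, divided by $t$, have uniformly bounded support and therefore converge weakly. Evaluating them on the open set $(2\epsilon^2/\alpha,\infty)$ and letting $\epsilon\to0$ gives
\[
\liminf_{t\to\infty}\frac{n^\pm(t)}t\ge\frac1{2\pi}\int b_\pm\,\mu\bigl(I_\pm\cap(-h,h)\bigr).
\]
Now $2\mu(I_\pm\cap(-h,h))=\mu((-h,h))\pm\mu(\{0\})$, while $\int b_+=\int b_-$ by \eqref{eq:c}. The first inequality follows from \eqref{eq:Nn}.

For the second we need $\mu((-h,h))\ge h/2\pi$ almost everywhere. This is clear in the aperiodic case. It is also clear when $\Lambda=\Z$, since $(-h,h)$ contains at least $h$ integers. Suppose $\Lambda=\Z+\frac12$. Then $\beta>\alpha\ge1$, so $h>\frac12$ off the circle $z_1=0$. For such $h$ the interval $(-h,h)$ contains at least $h$ points of $\Lambda$.
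\end{proof}

The first inequality in Proposition \ref{prop:lin} can be attained.

\begin{ex}\label{ex:sharp}
Take $\alpha=\beta=1$, so $h=\frac12$. Let $A$ be the pull back by the Hopf map of the form $\sin^2r\,\rd\vartheta$, where $(r,\vartheta)$ are polar coordinates on the unit sphere $\S^2$. Then $c=0$ and $\int\abs b=8\pi^2$, so Proposition \ref{prop:lin} gives $\cN_A(T)\ge T-o(T)$. We show that $\cN_A(T)\le T+\frac12$.

Only $k=0$ contributes. By \cite[Theorem 8.1]{ES}, $\dim\Ker D_t$ is the multiplicity of the eigenvalue $\frac14$ of the Dirac operator on $\S^2$ with potential $t\sin^2r\,\rd\vartheta$. Separating variables gives, for each $m\in\Z+\frac12$, the operator
\[
-\ri\begin{pmatrix}0&\partial_r+\Phi'\\\partial_r-\Phi'&0\end{pmatrix},\qquad\Phi=m\log\tan(r/2)+t\cos r,
\]
in $L^2((0,\pi),\C^2)$. Its positive eigenvalues are the reciprocals of the singular values of $G=(\partial_r+\Phi')^{-1}$. The kernel of $G$ is $e^{\Phi(r')-\Phi(r)}$ on $\{r'<r\}$ if $m>0$, and $-e^{\Phi(r')-\Phi(r)}$ on $\{r'>r\}$ if $m<0$. If $m<0\le t$ or $0\le t\le m$, this kernel has modulus at most $1$. Then $\norm G\le\pi<4$ and there is no contribution.

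If $t>m>0$ then $\Phi$ decreases on an interval $(r_1,r_2)$ and increases elsewhere. Subtract from $G$ the rank one operator with kernel $e^{\Phi(r')-\Phi(r)}$ on $\{r'<r_2,\ r>r_1\}$. The remaining kernel has modulus at most $1$, so only the largest singular value of $G$ can equal $4$. Now $\norm G=\sup\ipd{u'}{Gu}$, taken over normalised $u,u'\ge0$, is a supremum of convex functions of $t$. It is less than $4$ at $t=0$, so it equals $4$ for at most one $t>0$. Thus each $m\in(0,T)$ contributes at most one zero mode, as required.
\end{ex}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
If $X(\infty)\ne0$, Lemma \ref{lem:sphere} allows us to rotate $\S^3$ so as to move a zero of $X$ to $\infty$ without changing $\dim\Ker\D_{tA}$. We may thus assume $\bc=0$ in \eqref{eq:ckf}.

Suppose $b_0\ne0$. Then $\phi_s$ multiplies distances by $e^{b_0s}$, and every orbit converges to a fixed point as $b_0s\to-\infty$. The invariance of $\rd A$ gives $\abs{B(\bx)}=e^{2b_0s}\abs{B(\phi_s\bx)}\to0$, contradicting $B\not\equiv0$ (compare \cite[Lemma 4.3]{E3}). Hence $b_0=0$, and Proposition \ref{prop:killing} applies to $tA$.
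\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}\textup{(ii)} and \ref{thm:asymp}]
Both statements are unchanged when $X$ is rescaled. By Lemma \ref{lem:sphere} we may therefore work in the setting of Section \ref{sec:symm}. From $\rd A=b\,\iota_X\vol$ and $B=fX$ we get $b\,\vol=\pm f\,\rd^3\bx$ as measures, with a fixed sign. Thus $f\in L^1$, and \eqref{eq:c} gives
\[
\int\abs b=\int_{\R^3}\abs f\,\rd^3\bx,\qquad\abs c=\frac{\alpha\beta}{4\pi^2}\Bigl\lvert\int_{\R^3}f\,\rd^3\bx\Bigr\rvert.
\]
Theorem \ref{thm:asymp} is now Proposition \ref{prop:quad}. By \eqref{eq:hR3} the right hand side of \eqref{eq:linear} equals $(8\pi^2)^{-1}\int\abs b\,h$, which is finite and positive. So \eqref{eq:linear} follows from Proposition \ref{prop:quad} if $c\ne0$ and from Proposition \ref{prop:lin} if $c=0$.

For each $T$ the number $\cN_A(T)$ is finite. Indeed, $D_0$ is invertible by Lemma \ref{lem:sphere}, and $\cN_A(T)$ counts eigenvalues in $[1/T,\infty)$ of the compact operator $D_0^{-1}\sigma(A)$. Hence zero modes occur for an unbounded set of $t$. The last statement of Theorem \ref{thm:main} is Lemma \ref{lem:crit}.
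\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Place $\infty$ on the circle $z_1=0$ and take
\[
A=a(\abs{z_1}^2)(\beta\,\rd\vartheta_1-\alpha\,\rd\vartheta_2),\qquad0\not\equiv a\in C_0^\infty(0,1).
\]
This has compact support in $\R^3$, is invariant, and satisfies $A(X)=0$. Hence $\iota_X\rd A=0$ and $A\wedge\rd A=0$. As $\rd A\not\equiv0$, Theorem \ref{thm:main}(ii) applies.
\end{proof}

\end{document}
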